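\documentclass{amsart}
\usepackage{amssymb}
\title[Modular units of Catalan type]{Modular units of Catalan type on the moduli space of Drinfeld shtukas}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{MSC2020: 11G09, 11G16, 11R58, 14D23}
\newtheorem{Theorem}[subsection]{Theorem}
\newtheorem{Subtheorem}[subsubsection]{Theorem}
\newtheorem{Proposition}[subsubsection]{Proposition}
\newtheorem{Lemma}[subsubsection]{Lemma}
\newtheorem{Corollary}[subsubsection]{Corollary}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\dlog}{dlog}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Ad}{\mathbb{A}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\SSS}{\mathcal{S}}
\newcommand{\RRR}{\mathcal{R}}
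\newcommand{\PPP}{\mathcal{P}}
\newcommand{\III}{\mathcal{I}}
\newcommand{\FFF}{\mathcal{F}}
\newcommand{\QQQ}{\mathcal{Q}}
\newcommand{\VVV}{\mathcal{V}}
\newcommand{\MM}{\mathbf{M}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\Vert #1\Vert}
\begin{document}

\begin{abstract}
Let $k$ be a global field with constant field $\FF_q$, and let $n\geq 2$. We study modular units on the tower of moduli spaces of rank $n$ Drinfeld shtukas with generic legs, that is, functions whose zeros and poles are all reducible shtukas. Each Schwartz function $\Phi$ on $\Ad^n$ with $\Phi(0)=0=\int\Phi$ gives a modular unit $u_\Phi$, which interpolates an $n$-dimensional version of Anderson's Catalan symbol. We prove that the $(q-1)$-st power of every modular unit is a constant multiple of some $u_\Phi$. This is the analogue for shtukas of the Kubert--Lang theorem. It yields an explicit Manin--Drinfeld theorem in every rank, and it confirms an expectation of Ding up to the exponent $q-1$. For $k=\FF_q(t)$ we determine the divisors of modular units exactly and show that the exponent cannot be lowered.
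\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

\subsection{The objects of study}

\subsubsection{From Catalan symbols to modular units}
In \cite{A2} Anderson studied the product of the lattice points lying in a box in a local field of characteristic $p$, as the box is dilated. Ratios of such products, corrected by a dual product, are the values of his \emph{Catalan symbol}. He showed that these values are interpolated by power series in two variables. The global counterparts of those series are the \emph{Coleman units} of \cite{A1,A3}, which refine Stark units and which are functions on the moduli space of shtukas of rank one.

The same kind of function exists on the moduli space of shtukas of any rank $n$, where it plays the part that Siegel units play on modular curves. We prove that for $n\geq 2$ there are essentially no other modular units.

\subsubsection{Adelic notation}
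Let $k$ be the function field of a smooth projective geometrically connected curve $X/\FF_q$ of characteristic $p$. Let $\Ad\supset\OO$ be the rings of adeles and integral adeles, and let $\norm{\cdot}$ be the idele norm. Put $R=\ZZ[1/p]$. Let $V=\Ad^n$ (columns) and $V^*=\Ad^n$ (rows). Fix a separating element $t\in k$, and let $\langle w,v\rangle\in\FF_q$ be the sum of the traces of the residues of $wv\,dt$. Let $\mu$ be Haar measure on $V$ with $\mu(V/k^n)=1$.

The \emph{primitive} vectors are the elements of $V_\pr=\GL_n(\Ad)e_1$ and $V^*_\pr=e_1^*\GL_n(\Ad)$. The \emph{height} of a primitive vector is $\norm{v}=\prod_\wp\max_i|v_i|_\wp$, where $\wp$ runs over the places of $k$.

Let $\SSS$ be the module of locally constant compactly supported functions $V\to R$. We call $\Phi$ \emph{proper} if $\Phi(0)=0=\int\Phi\,d\mu$. Anderson's \emph{rational Fourier transform} is
$$\tilde\Phi(w)=\int_{\langle w,v\rangle=0}\Phi\,d\mu-\int_{\langle w,v\rangle=1}\Phi\,d\mu .$$
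It has the same sums over $\FF_q^\times$-orbits as the usual Fourier transform $\hat\Phi$, so it also satisfies the Poisson summation formula. For primitive $v$ and $w$ put
$$f_\Phi(v)=\sum_{a\in k^\times}\Phi(av),\qquad f_{\tilde\Phi}(w)=\sum_{a\in k^\times}\tilde\Phi(aw).$$

\subsubsection{Horospherical divisors and modular units}
Let $Y$ be the moduli scheme of shtukas of rank $n$ and degree $0$, with generic legs and with level structure at all levels (\S\ref{sub:setup}). For $n=1$ it is the spectrum of a field $F_1$, and in general the determinant makes $Y$ an $F_1$-scheme. Put $\bar Y=Y\otimes_{F_1}\bar F$, where $\bar F$ is an algebraic closure of $F_1$. We shall see that $\bar Y$ is irreducible. Let $\FFF\subset\bar\FFF$ be the perfect closures of the function fields of $Y$ and $\bar Y$. Elements of $\bar F$ are called \emph{constants}.

Let $n\geq2$. The reducible shtukas form the union of the \emph{horospherical divisors} $H_v$ and $H'_w$, indexed by $v\in k^\times\backslash V_\pr$ and $w\in k^\times\backslash V^*_\pr$. They parametrize the shtukas having a trivial subobject, respectively quotient, of rank one. A \emph{modular unit} is an element of $\bar\FFF^\times$ with no zeros or poles other than these divisors.

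Each horospherical divisor gives a valuation $\ord_v$ or $\ord'_w$ of $\bar\FFF$ with value group $R$. This determines the valuation up to a power of $p$, which is fixed by part (i) of the theorem below. The \emph{divisor} of a modular unit $u$ is the pair of functions $(v\mapsto\ord_vu,\ w\mapsto\ord'_wu)$.

In \S\ref{sub:catalan} we attach to each proper $\Phi\in\SSS$ a \emph{Catalan unit} $u_\Phi\in\FFF^\times$.

\subsubsection{Balanced pairs}
A function on $V_\pr$ or $V^*_\pr$ is \emph{admissible} if it is invariant under $k^\times$ and under an open subgroup of $\GL_n(\OO)$, and vanishes on all vectors of large height. A pair $(f,f')$ of admissible functions is \emph{balanced} if
\begin{equation}\label{eq:balanced}
\sum_{y\in\PP(k^n)}f(gy)=\norm{\det g}^{-1}\sum_{w\in\PP(k^n)}f'(wg^{-1})\qquad\text{for all }g\in\GL_n(\Ad).
\end{equation}
Both sums are finite. By Poisson summation, $(f_\Phi,f_{\tilde\Phi})$ is balanced when $\Phi$ is proper.

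\subsection{The classification of modular units}

\begin{Subtheorem}\label{thm:main}
Let $n\geq2$.
\begin{enumerate}
\item[(i)] For proper $\Phi\in\SSS$, the function $u_\Phi$ is a modular unit with divisor $(f_\Phi,f_{\tilde\Phi})$.
\item[(ii)] The divisor of every modular unit is balanced. Conversely, if $(f,f')$ is a balanced $R$-valued pair, then $(q-1)(f,f')$ is the divisor of a Catalan unit.
\item[(iii)] For every modular unit $u$ there is a proper $\Phi\in\SSS$ such that $u^{q-1}/u_\Phi$ is constant.
\item[(iv)] The unit $u_\Phi$ is constant if and only if $(q-1)\Phi$ is a sum of functions of the form $\Psi(a\,\cdot)-\Psi$ with $a\in k^\times$ and $\Psi\in\SSS$.
\end{enumerate}
\end{Subtheorem}

Part (ii) is a Manin--Drinfeld theorem for shtukas. Parts (iii) and (iv) give generators and relations for the group of modular units modulo constants, once $q-1$ is inverted. The exponent $q-1$ is really needed.

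\begin{Subtheorem}\label{thm:line}
Let $n\geq 2$ and $k=\FF_q(t)$. The divisors of modular units are exactly the balanced $R$-valued pairs. If $q>2$, the quotient of the group of modular units by the constant multiples of Catalan units is infinite, of exponent exactly $q-1$.
\end{Subtheorem}

For other fields $k$ with $q>2$, we do not decide which $(q-1)$-st roots of Catalan units lie in $\bar\FFF$.

\subsubsection{Relationship to earlier work}
Kubert and Lang \cite{KL} proved that Siegel units generate the units of the classical modular tower up to constants and $2$-torsion. Here $q-1=\#\FF_q^\times$ replaces $2=\#\ZZ^\times$.

For shtukas of rank $2$, Drinfeld \cite[\S6]{Dr3} found the horospherical divisors that are principal up to torsion, using intersection theory on his compactified surfaces. He asked for the corresponding functions; see the introduction of \cite{Di2}. Ding \cite{Di1,Di2} constructed modular units in every rank and computed their divisors by means of the Fourier transform. The units that he obtains from ``toy shtukas'' are in substance our Catalan units, so part (i) of Theorem~\ref{thm:main} is due to him; we give a different proof. The rank one prototype is in \cite{A3}.

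In the introduction of \cite{Di1}, Ding expresses the hope that his construction gives all principal horospherical $\ZZ[1/p]$-divisors. On the geometric generic fibre, Theorem~\ref{thm:main} proves this up to the factor $q-1$, and so completely when $q=2$. Theorem~\ref{thm:line} shows that the factor cannot in general be removed. We know of no earlier upper bound for the group of modular units in rank $n\geq3$.

\subsubsection{Sketch of proof}
We use no compactification. Instead we let the two legs collide and expand functions about the resulting trivial shtukas. The leading term of $u_\Phi$ there is an $n$-dimensional Catalan symbol (Theorem~\ref{thm:interp}). The leading term of an arbitrary modular unit is a product of linear forms in two groups of variables, and it has the same degree in each group. This equality of degrees is (\ref{eq:balanced}). We then prove a converse to the Poisson summation formula, in the spirit of Hamburger's theorem on the zeta function: every balanced pair comes from a Schwartz function.

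\subsection{Organization of the paper}
Section~\ref{sec:units} sets up notation and defines Catalan units. Section~\ref{sec:interp} proves the interpolation formula. Section~\ref{sec:geom} shows that $\bar Y$ and its horospherical divisors are irreducible and that invertible functions on $\bar Y$ are constant. Section~\ref{sec:converse} contains the converse theorem and is independent of the geometry. Section~\ref{sec:end} proves the two theorems above.

\section{Shtukas and Catalan units}\label{sec:units}

In this section $n\geq1$.

\subsection{The set up}\label{sub:setup}

\subsubsection{Boxes}
A \emph{box} is a compact open $\FF_q$-subspace $\Lambda\subset V$. A divisor $D$ of $X$ gives the box $\Lambda(D)$ of vectors with poles bounded by $D$. For an $\FF_q$-algebra $S$ put $V_S=\varprojlim_\Lambda (V/\Lambda)\otimes S$, and define $\Lambda_S\subset V_S$ and $V^*_S$ likewise. We write $\tau$ for pullback by the $q$-power Frobenius of $S$, and also for the induced semilinear map on $V_S$. For an effective divisor $N$, let $G_N\subset\GL_n(\OO)$ be the principal congruence subgroup of level $N$. Fix an idele $\varpi$ with $\norm{\varpi}=q^{-1}$.

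\subsubsection{Shtukas}
Let $\alpha,\beta:k\to S$ be $\FF_q$-algebra maps, with graphs $[\alpha],[\beta]\subset X\times\Spec S$. A \emph{shtuka} with \emph{legs} $\alpha,\beta$ is a diagram $E\supset E^\flat\subset\tau E$ of rank $n$ vector bundles on $X\times\Spec S$, such that $\tau E/E^\flat$ is invertible on $[\alpha]$ and $E/E^\flat$ is invertible on $[\beta]$. A structure of level $N$ is a trivialization of $E$ over $N\times\Spec S$ compatible with $\tau$. Unless a level is named, our shtukas carry compatible structures of all levels.

Let $M$ be the module of sections of $E$ over $\Spec(k\otimes S)$. The level structures embed $M$ in $V_S$, and
$$H^0(E(D))=M\cap\Lambda(D)_S,\qquad H^1(E(D))=V_S/(M+\Lambda(D)_S).$$
By Serre duality, the annihilator $M^\perp\subset V^*_S$ is the module attached to the dual bundle.

Let $F_0$ be the fraction field of the one-dimensional domain $k\otimes_{\FF_q}k$. The shtuka is \emph{generic} if $\alpha\otimes\beta$ extends to $F_0$. In that case $M$ determines the shtuka, and $M^\perp$ is a shtuka with the legs interchanged. We use this duality to deduce statements about $V^*$ from statements about $V$.

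\subsubsection{Quoted facts}
We use the following results of Drinfeld \cite{Dr2}; see also \cite[Chap.~I]{La}.
\begin{itemize}
\item Generic shtukas of degree $d$ and level $N$ form a Deligne--Mumford stack $Y^d_N$, smooth and locally of finite type over $F_0$, of pure dimension $2n-2$. Bounding the slopes of $E$ gives an open substack of finite type, which is a scheme for large $N$.
\item The maps between levels are finite \'etale. The limit $Y^d$ is a scheme, Galois over $Y^d_N$ with group $G_N$. The group $\GL_n(\Ad)$ acts on $\coprod_dY^d$ by $M\mapsto gM$.
\item The partial Frobenius $M\mapsto M\cap\tau M$ is a universal homeomorphism $Y^d_N\to Y^{d-1}_N$, compatible with this action. It changes the legs $(\alpha,\beta)$ to $(\alpha,\beta^q)$.
\end{itemize}
Put $Y=Y^0$ and $Y_N=Y^0_N$, adding a superscript $(n)$ when the rank must be shown. For $N\neq0$, the scheme $Y_N^{(1)}$ is the pullback of the Lang isogeny of the generalized Jacobian along $(\alpha,\beta)\mapsto\alpha-\beta$. It is connected by \cite[Chap.~VI]{Se}. Thus $Y^{(1)}=\Spec F_1$ for a field $F_1$. The group $\SL_n(\Ad)$ acts on $Y$ over $F_1$.

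\subsubsection{Chains}
Let $M$ be generic over a perfect ring. Partial Frobenius is then invertible, and gives a \emph{chain} $(M_j)_{j\in\ZZ}$ of shtukas with $M_0=M$ and
$$M_{j-1}=M_j\cap\tau M_j,\qquad M_{j+1}=M_j+\tau^{-1}M_j .$$
Over a field, $M_{j-1}$ has codimension one in $M_j$ and in $\tau M_j$. The spaces $M_j\cap V$ and $M_j^\perp\cap V^*$ do not depend on $j$. A generic shtuka of any degree over a perfect ring defines a point of $Y$, namely the member of degree $0$ of its chain.

\subsection{Reducible shtukas}
A generic shtuka over a field is \emph{reducible} if $M\cap V\neq0$ or $M^\perp\cap V^*\neq0$. For $n\geq2$, let $H_v\subset Y$ be the locus where $v\in M$, and let $H'_w$ be the locus where $w\in M^\perp$. These loci are closed, by the next lemma.

\begin{Lemma}\label{lem:closed}
Given a shtuka over $S$ and $v\in V$, there is an ideal of $S$, compatible with base change, that vanishes if and only if $v\in M$. The same holds for the condition $w\in M^\perp$.
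\end{Lemma}
\proof Choose $D$ with $v\in\Lambda(D)$ and $H^1(E(D))=0$. For all large $D'$, the module $H^0(E(D))$ is a direct summand of $(\Lambda(D)/\Lambda(-D'))\otimes S$, compatibly with base change. We have $v\in M$ if and only if the image of $v$ lies in this summand for all large $D'$. Apply the same argument to the dual bundle. \qed

\begin{Lemma}\label{lem:sub}
Let $M$ be generic over a field. Every nonzero $v\in M\cap V$ is primitive. If $e_1\in M$, then $n\geq 2$, the section $e_1$ of $E$ vanishes nowhere, and the quotient of $E$ by this section is a shtuka of rank $n-1$.
\end{Lemma}
\proof A nonzero rational section of $E$ is nonzero in every completion and has finitely many zeros and poles. Hence $v$ is primitive.

If $v=e_1$, it is a section of $E$, $\tau E$ and $E^\flat$. Let its divisors of zeros be $D$, $\tau D$ and $D^\flat$, over an algebraically closed field. Then $D-D^\flat\in\{0,[\beta]\}$ and $\tau D-D^\flat\in\{0,[\alpha]\}$. Comparing degrees, $\tau D-D$ is $0$ or $[\alpha]-[\beta]$. The second case is impossible, because $\tau D-D$ has degree $0$ on each Frobenius orbit, while $\alpha$ and $\beta$ lie in different orbits. So $\tau D=D$. But $D$ avoids the points algebraic over $\FF_q$. Hence $D=D^\flat=0$, and the remaining assertions follow. \qed

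\subsection{The functionals $\eps_\Lambda$}
Let $M$ be irreducible over a perfect field $K$. For a box $\Lambda$ put
$$h^0_j=\dim M_j\cap\Lambda_K,\qquad h^1_j=\dim V_K/(M_j+\Lambda_K).$$
By Riemann--Roch, $h^0_j-h^1_j=j+\deg E+\log_q\mu(\Lambda)$. The next lemma is a form of Drinfeld's vanishing lemma \cite{Dr1}; compare \cite{A3,Di2}.

\begin{Lemma}\label{lem:vanish}
For each $j$ and $\Lambda$, either $h^0_j=0$ or $h^1_j=0$.
\end{Lemma}
\proof A finite-dimensional $\tau$-stable subspace of $V_K$ or $V_K^*$ is spanned by $\tau$-fixed vectors. So if $h^0_j>0$, the space $M_j\cap\Lambda_K$ is not $\tau$-stable. Both it and its image under $\tau^{-1}$ lie in $M_{j+1}\cap\Lambda_K$. Therefore $h^0_{j+1}=h^0_j+1$ and $h^1_{j+1}=h^1_j$.

Similarly, if $h^1_{j+1}>0$, the annihilator of $M_{j+1}+\Lambda_K$ is not $\tau$-stable. Both it and its image under $\tau$ kill $M_j+\Lambda_K$, so $h^1_j>h^1_{j+1}$. Hence $h^0_j>0$ forces $h^1_j=0$. \qed

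\subsubsection{Definition}
Let $j(\Lambda)$ be the index with $h^0_j-h^1_j=-1$. For this $j$, the space $M_j+\Lambda_K$ is the kernel of a functional $\eps_\Lambda:V_K\to K$, unique up to a scalar. The functional $\eps_\Lambda$ is injective on $V/\Lambda$, as one sees by applying Lemma~\ref{lem:vanish} to $\Lambda+\FF_qv$ for $v\notin\Lambda$.

To fix the scalar, choose $m\in M_0\setminus M_{-1}$ and $m'\in\tau M_0\setminus M_{-1}$, and take $\Lambda$ small enough that $j=j(\Lambda)\geq0$. By induction on $j$,
$$M_{j+1}=M_j\oplus K\tau^{-j-1}m,\qquad \tau M_{j+1}=M_j\oplus Km'.$$
Both spaces are complements of $\Lambda_K$, by Lemma~\ref{lem:vanish}. So we may require $\eps_\Lambda(\tau^{-j-1}m)=1$, and we have $\eps_\Lambda(m')\neq0$. For $v\in V$ put $\eps^*_\Lambda(v)=\eps_\Lambda(v)$ if $v\notin\Lambda$, and $\eps^*_\Lambda(v)=\eps_\Lambda(m')$ if $v\in\Lambda$.

\begin{Lemma}\label{lem:dist}
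For boxes $\Lambda'\subset\Lambda$ as above, $\eps^*_\Lambda(v)=\prod_{v'\in(v+\Lambda)/\Lambda'}\eps^*_{\Lambda'}(v')$.
\end{Lemma}
\proof Let $d=\dim\Lambda/\Lambda'$ and $j=j(\Lambda)$, so that $j(\Lambda')=j+d$. Write
$$\prod_{v'\in\Lambda/\Lambda'}(z+\eps_{\Lambda'}(v'))=\sum_{i=0}^dc_iz^{q^i},\qquad c_d=1.$$
The functional $y\mapsto\sum_i c_i\,\eps_{\Lambda'}(\tau^{-i}y)^{q^i}$ kills $\Lambda_K$. It kills $M_j$, because $\tau^{-i}M_j\subset M_{j+d}$. At $y=\tau^{-j-1}m$ only the term $i=d$ survives, and it equals $1$. So this functional is $\eps_\Lambda$, which proves the formula for $v\notin\Lambda$. At $y=m'$ only the term $i=0$ survives. Since $c_0=\prod_{v'\neq0}\eps_{\Lambda'}(v')$, this proves the formula for $v\in\Lambda$. \qed

\subsection{Catalan units}\label{sub:catalan}

\subsubsection{Definition and formal properties}
For $\Phi\in\SSS$ put
$$u_\Phi(M)=\prod_{v\in V/\Lambda}\eps^*_\Lambda(v)^{\Phi(v)}\in K^\times,$$
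where $\Lambda$ is any small box under which $\Phi$ is translation invariant. By Lemma~\ref{lem:dist} this does not depend on $\Lambda$.

Replacing $(m,m')$ by $(cm,c'm')$ multiplies $u_\Phi$ by $c^{-q^{\deg E}\int\Phi}c'^{\,\Phi(0)}$. Thus for proper $\Phi$ the number $u_\Phi(M)$ depends only on the chain of $M$, and it may be computed with any scalar multiple of $\eps_\Lambda$. Clearly $u_\Phi(gM)=u_{\Phi\circ g}(M)$.

An element $a\in k^\times$ preserves each $M_j$. It acts on $m$ and $m'$ modulo $M_{-1}$ by $\beta(a)$ and $\alpha(a)$, respectively. For $\deg E=0$ and arbitrary $\Phi\in\SSS$ we therefore have the scaling rule
\begin{equation}\label{eq:scaling}
u_{\Phi(a^{-1}\cdot)-\Phi}=\beta(a)^{\int\Phi}\,\alpha(a)^{-\Phi(0)} .
\end{equation}

\subsubsection{Regularity}\label{subsub:regular}
Let $S$ be the perfection of the local ring of $Y$ at an irreducible shtuka. The complex $M_j\to(V/\Lambda)\otimes S$ is perfect and commutes with base change, since it differs from the cohomology complex of a vector bundle by a finite free module. For $j=j(\Lambda)$, Lemma~\ref{lem:vanish} at the closed point shows that its cokernel is free of rank one, generated by any $v\in V\setminus\Lambda$.

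Hence the ratios $\eps_\Lambda(v)/\eps_\Lambda(v')$ with $v,v'\notin\Lambda$, and the $u_\Phi$ with $\Phi$ proper, are invertible functions on the perfection of $Y$ at every irreducible point. Each is invariant under some $G_N$, and so comes from level $N$.

\section{Interpolation at trivial shtukas}\label{sec:interp}

\subsection{Deformation of a trivial shtuka}

\subsubsection{The base rings}
Let $x=(x_1,\dots,x_n)$ be a row and $\xi=(\xi_1,\dots,\xi_n)^{\mathrm t}$ a column of variables. Put
$$\RRR_i=k[x_1,\dots,x_n,x_i^{-1}][[\xi_1,\dots,\xi_n]]\subset\RRR=k(x)[[\xi]] .$$
These are regular noetherian domains. Let $\alpha$ be the inclusion of $k$. Let $\beta:k\to\RRR_i$ be the unique homomorphism congruent to $\alpha$ modulo $(\xi)$ with $\beta(t)=\alpha(t)-x\xi$. For a vector $y$ or $w$ in $k^n$, the expressions $xy$ and $w\xi$ are formed using $\alpha$.

Let $K$ be the perfect closure of the fraction field of $\RRR$, with the valuation $\ord$ given by total degree in $\xi$. We write $a\approx b$ if $\ord(a/b-1)>0$. Every element of $K^\times$ is $\approx$ to a unique \emph{leading form}, which lies in the perfect closure of $k(x,\xi)$ and is homogeneous in $\xi$.

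\subsubsection{The shtukas $\MM_g$}
Fix $g\in\GL_n(\Ad)$. Let $E_g$ be the vector bundle on $X$ with level structures whose module is $gk^n\subset V$. We identify its generic fibre with $k^n$.

Let $S$ be a quotient of $\RRR_i/(\xi)^e$. The completion of $X\times\Spec S$ along $[\alpha]$ has coordinate ring $S[[z]]$, where $z=t-\alpha(t)$, and $[\beta]$ is given by $z+x\xi=0$. Put
$$A=1-\frac{\xi x}{z+x\xi},\qquad A^{-1}=1+\frac{\xi x}{z},\qquad \mathbb E=A\cdot S[[z]]^n .$$
Let $\mathbb E^\flat\subset S[[z]]^n$ consist of the $y$ for which $z$ divides $xy$. Since $xA^{-1}=x(z+x\xi)/z$, the lattice $A^{-1}\mathbb E^\flat$ consists of the $y\in S[[z]]^n$ for which $z+x\xi$ divides $xy$. So $\mathbb E^\flat\subset\mathbb E$, with quotient invertible on $[\beta]$.

The graphs $[\alpha^{q^j}]$, $j\geq0$, are pairwise disjoint. Define $E$ by modifying the pullback of $E_g$ along each $[\alpha^{q^j}]$ by the lattice $\tau^j\mathbb E$. The modification is trivial when $q^j\geq e$. Then $\tau E$ is unmodified along $[\alpha]$ and agrees with $E$ elsewhere. Together with $\mathbb E^\flat$ and the level structures of $E_g$, this is a shtuka over $S$.

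By Grothendieck's existence theorem these shtukas come from a shtuka $\MM_g$ over $\RRR_i$. Its extension to $\RRR$ does not depend on $i$. The construction shows that
\begin{equation}\label{eq:homog}
\MM_g\text{ is unchanged by the substitution }(x,\xi)\mapsto(\lambda x,\lambda^{-1}\xi),\ \lambda\in k^\times .
\end{equation}

\begin{Lemma}\label{lem:fibres}
The shtuka $\MM_g$ is generic and irreducible over $K$. Let $n\geq2$, and let $\pp\neq(x\xi)$ be a prime of height one of $\RRR_i$. Then the fibre $M$ of $\MM_g$ at $\pp$ is generic, and one of the following holds:
\begin{enumerate}
\item $\pp=(xy)$ with $y\in k^n$, and then $M\cap V=k\,gy$ and $M^\perp\cap V^*=0$;
\item $\pp=(\beta(w)\xi)$ with $w\in k^n$, and then $M\cap V=0$ and $M^\perp\cap V^*=k\,wg^{-1}$;
\item $M$ is irreducible.
\end{enumerate}
\end{Lemma}
\proof Elements of $k\otimes k$ outside the diagonal ideal map to units of $\RRR_i$, and $t\otimes1-1\otimes t$ maps to $x\xi$. As $k\otimes k$ has dimension one, $\MM_g$ is generic at every prime not containing $x\xi$.

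Let $S\neq0$ be a quotient of $\RRR_i/(\xi)^e$, and suppose $v\in V$ lies in the module of $\MM_g$ over $S$. Reducing modulo $(\xi)$ gives $v=gy$ with $y\in k^n$. Now $gy$ lies in that module if and only if $y\in\mathbb E$, because then $y\in\tau^j\mathbb E$ for all $j$. This condition says that $A^{-1}y$ is regular, that is, $\xi\cdot(xy)=0$ in $S$. In the same way, an element of $V^*$ annihilates the module if and only if it has the form $wg^{-1}$ with $w\in k^n$ and $wA$ regular. The latter says that $\beta(w)\xi=0$ in $S$.

All ideals of $\RRR_i$ are $(\xi)$-adically closed, so this determines the ideals of Lemma~\ref{lem:closed}. None of them is zero for a nonzero vector, which gives the first assertion.

Let $n\geq2$. The elements $x\xi$, $xy$ (for $y\notin ke_i$) and $\beta(w)\xi$ (for $w\neq0$) are prime in $\RRR_i$, and $xy$ is a unit for $0\neq y\in ke_i$. Their leading forms are $x\xi$, $xy$ and $w\xi$, so distinct lines $ky$ or $kw$ give distinct primes. Finally $\pp$ does not contain all the $\xi_j$. The three cases follow. \qed

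\begin{Theorem}[Interpolation formula]\label{thm:interp}
For proper $\Phi\in\SSS$ and $g\in\GL_n(\Ad)$,
$$u_\Phi(\MM_g)\approx\prod_{0\neq y\in k^n}(xy)^{\Phi(gy)}\cdot\prod_{0\neq w\in k^n}(w\xi)^{\tilde\Phi(wg^{-1})/\norm{\det g}} .$$
\end{Theorem}
\noindent For $n=1$ and $x=1$, the right side is a Catalan symbol in the sense of \cite{A1,A2}, multiplied by the power of $\alpha(t)-\beta(t)$ given by the theta symbol.

\proof Put $L=gk^n$ and $M=\MM_g$. Choose boxes $\Lambda\subset\Lambda^+$ such that $\Phi$ is a function on $W=\Lambda^+/\Lambda$ and
$$L\cap\Lambda=0,\quad L+\Lambda\neq V,\quad L\cap\Lambda^+\neq0,\quad L+\Lambda^+=V.$$
Write $W=L_0\oplus L_1$ with $L_0=L\cap\Lambda^+$. The dual of $L_1$ is $L_1^*=k^ng^{-1}\cap\Lambda^\perp$. If $r=\dim L_1$, then $q^r=\norm{\det g}/\mu(\Lambda)$ and $j(\Lambda)=r-1$.

\emph{First order deformation.} By cohomology and base change, the image of $M\cap\Lambda^+_\RRR$ in $W\otimes\RRR$ is the graph of a map $\phi:L_0\to L_1\otimes(\xi)$. Modulo $(\xi)^2$, a section of $M$ lifting $y\in k^n$ has polar part $-\xi(xy)/z$ along $[\alpha]$, and it has no other pole away from the closed points of $X$. The residue theorem gives
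$$\langle wg^{-1},\phi(gy)\rangle\equiv(w\xi)(xy)\bmod(\xi)^2 .$$
Over $K$, the space $M\cap\tau M$ has codimension one in $M$, so $\phi-\tau\phi$ has rank at most one. We may therefore write $\phi-\tau\phi=\eta\otimes\zeta$, with $\eta:L_0\to K$ and $\zeta\in L_1\otimes K$, in such a way that
\begin{equation}\label{eq:etazeta}
\eta(gy)\approx xy,\qquad \zeta(wg^{-1})\approx w\xi
\end{equation}
for nonzero arguments. Here $\zeta(\omega)=\langle\omega,\zeta\rangle$ for $\omega\in L_1^*$.

\emph{The functional $\eps=\eps_\Lambda$.} It kills the graphs of $\tau^{-i}\phi$ for $0\leq i\leq r-1$. Hence it kills $\tau^{-i}\zeta$ for $1\leq i\leq r-1$. Since $\omega\mapsto\zeta(\omega)$ is injective, the vectors $\tau^{-i}\zeta$ with $0\leq i\leq r-1$ form a basis of $L_1\otimes K$. We may thus rescale so that $\eps(\zeta)=1$.

For $0\neq v\in L_1$ write $v=\sum_i c_i\tau^{-i}\zeta$, so that $c_0=\eps(v)$. Then $\langle\omega,v\rangle=P(\zeta(\omega))$, where $P(z)=\sum_i c_i^{q^{r-1}}z^{q^{r-1-i}}$. The roots of $P-1$ are the $q^{r-1}$ numbers $\zeta(\omega)$ with $\langle\omega,v\rangle=1$. Taking their product gives the identity (Ore's identity in \cite{A2})
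\begin{equation}\label{eq:ore}
\eps(v)=\prod_{\omega\in L_1^*,\ \langle\omega,v\rangle=1}\zeta(\omega)^{-q^{1-r}} .
\end{equation}
In particular $\ord\eps(v)=-1$. For $0\neq v\in L_0$ we get
$$\eps(v)=-\eps(\phi v)=-\eta(v)-\eps((\tau\phi)v)\approx-\eta(v),$$
because the last term has order at least $q-1$ while $\ord\eta(v)=0$. It follows that (\ref{eq:ore}) holds up to $\approx$ for all $v\in W\setminus L_0$.

\emph{Collecting factors.} Put $\psi(\omega)=\norm{\det g}^{-1}\int_{\langle\omega,v\rangle=1}\Phi\,d\mu$ and $\Theta=\sum_{v\in L}\Phi(v)$. We have shown that
$$u_\Phi(M)\approx(-1)^\Theta\prod_{0\neq v\in L_0}\eta(v)^{\Phi(v)}\prod_{0\neq\omega\in L_1^*}\zeta(\omega)^{-q\psi(\omega)} .$$
Since $\int\Phi=0$, we have $\tilde\Phi(\omega)/\norm{\det g}=-\psi(\omega)-\sum_{c\in\FF_q^\times}\psi(c\omega)$. Using $\prod_{c\in\FF_q^\times}c=-1$ we deduce
$$\prod_\omega\zeta(\omega)^{\tilde\Phi(\omega)/\norm{\det g}}=(-1)^{\sum\psi(\omega)}\prod_\omega\zeta(\omega)^{-q\psi(\omega)} .$$
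Poisson summation gives $\Theta=-q\sum\psi(\omega)$, so the two signs cancel. As $\tilde\Phi$ is supported in $\Lambda^\perp$, the theorem follows from (\ref{eq:etazeta}). \qed

\section{Irreducibility of the tower}\label{sec:geom}

\begin{Theorem}\label{thm:irred}
For $n\geq1$ the scheme $\bar Y$ is irreducible, its generic point is an irreducible shtuka, and every invertible function on it is constant. For $n\geq2$ each $H_v$ and each $H'_w$ is irreducible of codimension one, and remains so in $\bar Y$.
\end{Theorem}
\noindent For $n=1$ this follows from Lemma~\ref{lem:sub}. In the rest of this section we let $n\geq2$ and assume the theorem in rank $n-1$.

\subsection{The horospherical divisors}

\begin{Lemma}\label{lem:H}
Each $H_v$ and each $H'_w$ is irreducible of codimension one in $\bar Y$. An invertible function on $\bar Y$ is constant on each of them.
\end{Lemma}
\proof By duality, and because $\SL_n(\Ad)$ is transitive on $V_\pr$, it suffices to treat $H_{e_1}$. Let $Z_N\to Y^{(n-1)}_N$ classify extensions of a shtuka $\QQQ$ by the trivial shtuka of rank one, with a $\tau$-compatible splitting over $N$. The maps between the $Z_N$ are finite \'etale and surjective. By Lemma~\ref{lem:sub}, $\varprojlim Z_N\to H_{e_1}$ is bijective on geometric points.

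Locally on the base we may enlarge $N$ so that $\mathrm{Hom}(\QQQ^\flat,\OO_X(-N))=0$ in every fibre. Then $Z_N$ consists of those $e\in\Ext^1(\QQQ,\OO_X(-N))$ for which $e$ and $\tau e$ have the same restriction to $\QQQ^\flat$. Restriction from $\QQQ$ to $\QQQ^\flat$ is a surjection of vector bundles with kernel of rank one, and $\tau$ has zero differential. So $Z_N$ is smooth of relative dimension one. It has a zero section.

Consider the fibre over an irreducible $\QQQ$, with module $M$, over a perfect field $K$. By Serre duality, $e$ is a functional on $W_0$, where $W_j=M_j\cap\Lambda_K$ for a suitable box $\Lambda$. The condition on $e$ is that $e(y)=e(\tau^{-1}y)^q$ for $y\in W_{-1}$. By Lemma~\ref{lem:vanish} and its proof, some $W_{-r}$ is a line $Ky$, and $W_{-r+i}$ has basis $y,\tau^{-1}y,\dots,\tau^{-i}y$. So $e(\tau^{-r}y)$ identifies the fibre with the affine line.

By induction this applies to the generic point of the irreducible scheme $\bar Y^{(n-1)}$. Smooth maps are open, so $Z_N$ becomes irreducible of dimension $2n-3$ after base change to $\bar F$ along the determinant. This proves the first assertion. An invertible function is constant on an affine line. Hence on $Z_N$ it is the pullback of its restriction to the zero section, and that restriction is constant by induction. \qed

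\begin{Lemma}\label{lem:graph}
Join two horospherical divisors by an edge when they meet in $\bar Y$. The resulting graph is connected.
\end{Lemma}
\proof A split extension lies on both $H_{e_1}$ and $H'_{e_1^*}$. So the component of the graph containing these two divisors is preserved by the stabilizers of $e_1$ and of $e_1^*$ in $\SL_n(\Ad)$. These stabilizers generate $\SL_n(\Ad)$: they generate all elementary matrices, and the groups $\SL_n(k_\wp)$ and $\SL_n(\OO_\wp)$ are generated by elementary matrices in a bounded number of steps. Finally $\SL_n(\Ad)$ is transitive on the divisors of each type. \qed

\subsection{Every component contains a reducible shtuka}
We need a well-known fact about the unit equation; compare \cite{Vo}.

\begin{Lemma}\label{lem:unit}
Let $C$ be a smooth connected variety over a field $F_0$ of characteristic $p$. Consider the functions $z$ on the perfection of $C$, transcendental over $F_0$, such that $z$ and $1-z$ are invertible. They form finitely many orbits under $z\mapsto z^{p^{\pm1}}$.
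\end{Lemma}
\proof We may assume $F_0$ is algebraically closed. Each orbit contains a $z$ that is a function on $C$ and is not a $p$-th power. Then $dz\neq0$, and $z/(1-z)=-\dlog(1-z)/\dlog z$. The group of units of $C$ modulo constants is finitely generated, so $\dlog$ takes finitely many values on it. \qed

\begin{Proposition}\label{prop:reducible}
Every connected component of $Y_N$ contains a reducible shtuka.
\end{Proposition}
\proof Reducibility does not depend on the level. Let $W_N$ be the union of the components of $Y_N$ without reducible points, and suppose it is not empty. By Lemma~\ref{lem:vanish}, the bundles parametrized by $W_N$ satisfy $H^1(E(D))=0$ for a fixed $D$. So $W_N$ is of finite type.

Let $M$ be the shtuka at a generic point of $\varprojlim W_N$. Fix $a\in k\setminus\FF_q$. By (\ref{eq:scaling}), both $\alpha(a)$ and $\beta(a)$ are Catalan units. Choose boxes $\Lambda\subset\Lambda^+$ and $v_0\in\Lambda^+\setminus\Lambda$, and consider the finite $\FF_q$-vector space
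$$\VVV=\{\eps_\Lambda(v)/\eps_\Lambda(v_0):v\in\Lambda^+/\Lambda\}\ni1 .$$
If $\Lambda$ is small and $\Lambda^+$ is large, then $\alpha(a)$ and $\beta(a)$ are monomials in the nonzero elements of $\VVV$, with exponents in $R$.

We may also assume that $\VVV$ contains an element transcendental over $F_0$. Indeed, $M+\Lambda_K$ is the common kernel of the $\tau^i\eps_\Lambda$ for $0\leq i\leq j(\Lambda)$, so the ratios of values of the $\eps_\Lambda$ determine $M$. And $M$ is not algebraic over $F_0$, because $2n-2>0$.

Take $N$ so large that $W_N$ is a scheme and $G_N$ acts trivially on $\Lambda^+/\Lambda$. Let $C$ be the component of $W_N$ below $M$. Let $Q$ be the perfect closure of its function field, and $Q_0$ the algebraic closure of $F_0$ in $Q$. By \S\ref{subsub:regular}, the nonzero elements of $\VVV$ are invertible on the perfection of $C$.

The map $M\mapsto\varpi M_{-n}$ is a universal homeomorphism of $Y_N$ preserving reducibility. So it permutes the finitely many components of $W_N$. A positive power of it stabilizes $C$ and induces an automorphism $\phi$ of $Q$, with $\phi(Q_0)=Q_0$ and
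\begin{equation}\label{eq:legs}
\phi(\alpha(a))=\alpha(a),\qquad\phi(\beta(a))=\beta(a)^{q^e}\quad\text{for some }e>0.
\end{equation}
Replacing $\phi$ by a power, we may assume that $\phi(z)=z^{p^{m(z)}}$, with $m(z)\in\ZZ$, for every $z$ as in Lemma~\ref{lem:unit}.

This applies to all $z,z'\in\VVV\setminus Q_0$, since $1-z\in\VVV$. It also applies to $z/z'$, unless $z/z'\in Q_0$. Thus in the vector space $(Q^\times/Q_0^\times)\otimes\mathbb Q$, the classes of $z$ and $z'$ are nonzero eigenvectors of $\phi$ whose difference is zero or an eigenvector. Hence $m(z)=m(z')$.

So $\phi(z)=z^{p^m}$ on $\VVV\setminus Q_0$ for a single $m$. By additivity this holds on all of $\VVV$, and therefore for $z=\alpha(a)$ and $z=\beta(a)$. This contradicts (\ref{eq:legs}). \qed

\subsection{End of the proof of Theorem~\ref{thm:irred}}
The scheme $\bar Y$ is normal, so its irreducible components are disjoint. Each of them maps onto a component of $Y_N$, and so meets a horospherical divisor by Proposition~\ref{prop:reducible} and Lemma~\ref{lem:sub}. By Lemmas~\ref{lem:H} and \ref{lem:graph} there is only one component. Its generic point lies on no horospherical divisor.

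Let $u$ be an invertible function on $\bar Y$, of level $N$. By the same two lemmas, $u$ takes a single constant value $c$ on all horospherical divisors. The generic fibres of $\MM_1$ over $\RRR_1$ lie in an open substack of $Y_N$ of finite type. By Lemma~\ref{lem:fibres}, this substack meets the images of the $H_y$ for $y\in k^n\setminus ke_1$, and vectors $y$ of different heights give different divisors. So $u-c$ vanishes on infinitely many prime divisors of a stack of finite type. Hence $u=c$. \qed

\section{A converse to the Poisson summation formula}\label{sec:converse}

Let $n\geq2$. The group $k^\times/\FF_q^\times$ is free abelian, so we may write $k^\times=\Delta\times\Gamma$ with $\Delta=\FF_q^\times$. For a Schwartz function on $V$ or $V^*$, with values in $R$ or in $\CC$, and for primitive $v$, put
$$\theta\Phi(v)=\sum_{\gamma\in\Gamma}\Phi(\gamma v).$$

\begin{Theorem}\label{thm:converse}
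Let $(f,f')$ be a balanced $R$-valued pair. Then there is a proper $\Phi\in\SSS$ with $\theta\Phi=f$ and $\theta\hat\Phi=f'$. In particular $(f_\Phi,f_{\tilde\Phi})=(q-1)(f,f')$.
\end{Theorem}

\subsection{Consequences of balance}
The following lemma holds for complex-valued pairs, and also with the roles of $f$ and $f'$ interchanged.

\begin{Lemma}\label{lem:asym}
Let $(f,f')$ be balanced.
\begin{enumerate}
\item[(i)] If $f'=0$, then $f=0$.
\item[(ii)] For each $v\in V_\pr$ there is a number $h$ such that $f(sv)=h/\norm{s}$ for all ideles $s$ of sufficiently small norm.
\end{enumerate}
\end{Lemma}
\proof Balanced pairs are permuted by $\GL_n(\Ad)$, so we need only consider $v=e_1$.

(i) Take $g=\mathrm{diag}(1,s,\dots,s)$ with $\norm{s}$ large. If $y\notin ke_1$, then $\norm{gy}\geq\norm{s}$. So the left side of (\ref{eq:balanced}) is $f(e_1)$.

(ii) Take $g=\mathrm{diag}(s,1,\dots,1)$ with $\norm{s}$ small. On the right side of (\ref{eq:balanced}) only the $w$ with $w_1=0$ contribute, so this side is a constant divided by $\norm{s}$. The left side is
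$$f(se_1)+\sum_{y'\in\PP(k^{n-1})}\ \sum_{a\in k}f(sa,y').$$
Since $\norm{(b,y')}\geq\norm{y'}$, only a fixed finite set of $y'$ contributes. For each of them, $b\mapsto f(b,y')$ is a Schwartz function on $\Ad$: it is locally constant because $f$ has an open stabilizer, and it has compact support because $f$ vanishes in large height. By Poisson summation, each inner sum is a constant divided by $\norm{s}$ when $\norm s$ is small. \qed

\subsection{The module of coinvariants}

\subsubsection{Notation}
Fix $N\neq0$, with support $\Sigma$. An idele $s$ acts on functions by $([s]\varphi)(v)=\varphi(s^{-1}v)$. Put $T=[\varpi]$. Let $\PPP$ be the module of $\Gamma$-coinvariants of $\SSS^{G_N}$. Let $\III$ be the module of finitely supported $R$-valued functions on $\Gamma\backslash V_\pr/G_N$.

The ideles act on $\PPP$ and $\III$ through a group $C_0\times\varpi^\ZZ$, where $C_0$ is the finite image of the ideles of norm one. The group $\Gamma\times\varpi^\ZZ$ acts freely on $\Ad^\times/\OO^\times$ with finitely many orbits. So $\III$ is free of finite rank over $R[T^{\pm1}]$. Moreover $\III\otimes R((T))$ is the module of functions on $\Gamma\backslash V_\pr/G_N$ that vanish in large height. Here and below, tensor products with $R((T))$ are taken over $R[T^{\pm1}]$.

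Let $\pi_\wp$ be a uniformizer at $\wp$. A $G_N$-orbit in $V_\pr$ is the product of a compact open subset of $\prod_{\wp\in\Sigma}(k_\wp^n\setminus0)$ with shells $\pi_\wp^{d_\wp}(\OO_\wp^n\setminus\pi_\wp\OO_\wp^n)$ for $\wp\notin\Sigma$. Replacing each shell by the ball $\pi_\wp^{d_\wp}\OO_\wp^n$ defines an $\Ad^\times$-equivariant map $\iota:\III\to\PPP$. We have
\begin{equation}\label{eq:Z}
\theta\circ\iota=Z,\qquad Z=\prod_{\wp\notin\Sigma}(1-[\pi_\wp])^{-1}\in1+T\,R[C_0][[T]] .
\end{equation}

\begin{Lemma}\label{lem:free}
The module $\SSS^{G_N}$ is free of finite rank over $R[\Gamma\times\varpi^\ZZ]$, so $\PPP$ is free of finite rank over $R[T^{\pm1}]$. The map $\theta:\PPP\otimes R((T))\to\III\otimes R((T))$ is an isomorphism. In particular, $\theta$ is injective on $\PPP$.
\end{Lemma}
\proof The module $\SSS^{G_N}$ is a restricted tensor product of local modules $\SSS_\wp$. The indicator functions of the balls $\pi_\wp^d\OO_\wp^n$ are a basis of a submodule of $\SSS_\wp$, which is all of $\SSS_\wp$ if $\wp\notin\Sigma$. If $\wp\in\Sigma$, the quotient is the direct sum over $d\in\ZZ$ of the invariant functions on the $d$-th shell modulo constants.

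Hence $\SSS^{G_N}$ has a finite $\Ad^\times$-stable filtration whose quotients are compactly induced from $\OO^\times$-modules that are free of finite rank over $R$. Each such quotient is free of finite rank over $R[\Gamma\times\varpi^\ZZ]$. This proves the first assertion.

The operator $\prod_{\wp\in\Sigma}(1-[\pi_\wp])$ maps $\PPP$ into $\iota(\III)$, and it becomes invertible over $R((T))$. So $\iota$ becomes surjective over $R((T))$. Since $Z$ is invertible, (\ref{eq:Z}) shows that $\iota$ and $\theta$ both become isomorphisms. \qed

\subsection{Proof of Theorem~\ref{thm:converse}}
Choose $N\neq0$ such that $f$ and $f'$ are $G_N$-invariant. Put
$$\sigma=\theta^{-1}f=\iota(Z^{-1}f)\in\PPP\otimes R((T)).$$
Its coordinates in a basis of $\PPP$ are Laurent series over $R$. We shall show that they are Laurent polynomials, and for this we may extend scalars to $\CC$.

\subsubsection{No poles for small $T$}
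Decompose $f=\sum f_\chi$ according to the characters $\chi$ of $C_0$. Since $f$ is $\Delta$-invariant, only idele class characters occur. On the $\chi$-component, $Z$ is the Hecke $L$-function $L^\Sigma(\chi,T)$ with the Euler factors at $\Sigma$ removed.

By Lemma~\ref{lem:asym}(ii), the functions $(1-qT)f$ and $(1-[c])f$, for $c\in C_0$, have finite support. So $(1-qT)f_1$ and the $f_\chi$ with $\chi\neq1$ are Laurent polynomials. The rational functions $(1-qT)L^\Sigma(1,T)$ and $L^\Sigma(\chi,T)$ have no zeros in $|T|\leq q^{-1}$; this is the nonvanishing of $L$-functions for $\mathrm{Re}\,s\geq1$ \cite{We}. Therefore
\begin{equation}\label{eq:nopoles}
\text{the coordinates of $\sigma$ are rational, with no poles in }0<|T|\leq q^{-1}.
\end{equation}

\subsubsection{No poles for large $T$}
Define $\PPP'$, $T'$ and $\sigma'$ in the same way from $V^*$ and $f'$. The Fourier transform is an isomorphism $\PPP\otimes\CC\to\PPP'\otimes\CC$ taking $T$ to $q^{-n}T'^{-1}$. We claim that it takes $\sigma$ to $\sigma'$.

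Choose a nonzero polynomial $P$ such that $P(T)\sigma$ is the class of a complex Schwartz function $\Psi$. After averaging, $\Psi$ is $\Delta$-invariant. After multiplying $P$ by $(1-T)(1-q^nT)$, it is proper. Then $(\theta\Psi,\theta\hat\Psi)$ is balanced, by Poisson summation. The pair $(P(T)f,\,P(q^{-n}T'^{-1})f')$ is also balanced, as one sees on replacing $g$ by $\varpi^{-i}g$ in (\ref{eq:balanced}). The two pairs have the same first member, so they are equal by Lemma~\ref{lem:asym}(i). As $\theta$ is injective, $\hat\Psi=P(q^{-n}T'^{-1})\sigma'$, which proves the claim.

Statement (\ref{eq:nopoles}) for $\sigma'$ now says that $\sigma$ has no poles in $q^{1-n}\leq|T|<\infty$.

\subsubsection{Conclusion}
Since $n\geq2$, the two regions cover $\CC^\times$. So the coordinates of $\sigma$ are Laurent polynomials, and $\sigma\in\PPP$. Let $\Phi\in\SSS$ represent $\sigma$. Then $\theta\Phi=f$ and $\theta\hat\Phi=f'$.

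For $\norm{s}$ small, Poisson summation on $\Ad$ gives $(q-1)f(sv)=f_\Phi(sv)=h'/\norm{s}-\Phi(0)$ with $h'$ independent of $s$. By Lemma~\ref{lem:asym}(ii), $\Phi(0)=0$. In the same way $\hat\Phi(0)=0$. \qed

\section{The classification theorems}\label{sec:end}

Let $n\geq2$.

\subsection{Leading forms of modular units}
Let $u\in\FFF^\times$ be a modular unit. Since $Y_N$ is normal, $u$ is invertible at every irreducible shtuka. So $u(\MM_g)\in K^\times$ is defined.

\begin{Lemma}\label{lem:lead}
The leading form of $u(\MM_g)$ is
$$c\,(x\xi)^e\prod_{y\in\PP(k^n)}(xy)^{a_y}\prod_{w\in\PP(k^n)}(w\xi)^{b_w},$$
where $c$ lies in the perfect closure of $k$, and the exponents lie in $R$ and are almost all zero. We have $\sum a_y=\sum b_w$. The exponent $a_y$ is the order of $u(\MM_g)$ at the prime $(xy)$ of $\RRR_i$, for any $i$ with $y\notin ke_i$, and $b_w$ is its order at $(\beta(w)\xi)$.
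\end{Lemma}
\proof After raising $u$ to a power of $p$, we may assume that $u(\MM_g)$ lies in the fraction field of the normal noetherian domain $\RRR_i$. By Lemma~\ref{lem:fibres}, its divisor involves only the principal primes $(x\xi)$, $(xy)$ and $(\beta(w)\xi)$. So it is a finite product of powers of these elements and a unit of $\RRR_i$. The leading form of such a unit is $cx_i^m$, and $x_i=xe_i$. This gives the factorization and the description of the exponents. By (\ref{eq:homog}), the leading form is invariant under $(x,\xi)\mapsto(\lambda x,\lambda^{-1}\xi)$ for all $\lambda\in k^\times$. Hence $\sum a_y=\sum b_w$. \qed

\begin{Lemma}\label{lem:norm}
The valuations along the horospherical divisors can be normalized to have value group $R$ in such a way that, for all $g$, $y$, $w$ and all modular units $u\in\FFF^\times$,
$$a_y=\ord_{gy}u,\qquad b_w=\norm{\det g}^{-1}\ord'_{wg^{-1}}u .$$
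With this normalization $u_\Phi$ has divisor $(f_\Phi,f_{\tilde\Phi})$.
\end{Lemma}
\proof By Theorem~\ref{thm:irred} and \S\ref{subsub:regular}, $u_\Phi$ is a modular unit. Put $v=gy$, and let $\nu$ be the valuation along $H_v$ that takes the value $1$ on a local equation. Its value group on $\bar\FFF$ is $R$.

By Lemma~\ref{lem:fibres}, the fibre of $\MM_g$ at $(xy)$ is a point of $Y$ lying on $H_v$ and on no other horospherical divisor. Let $h$ be a local equation of $H_v$ at this point; it exists because $Y$ is \'etale over the regular stack $Y_N$ in the limit. Then $u/h^{\nu(u)}$ is invertible there. So $a_y=\kappa\,\nu(u)$, where $\kappa\in R$ is the order of $h(\MM_g)$ at $(xy)$. The number $\kappa\geq0$ does not depend on $u$.

Theorem~\ref{thm:interp} now gives $\kappa\,\nu(u_\Phi)=f_\Phi(v)$. Take $\Phi=\one_{v+\Lambda}-\one_{v'+\Lambda}$, with $v'\notin kv$ and $\Lambda$ small. Then $f_\Phi(v)=1$. So $\kappa$ is a power of $p$ depending only on $v$, and we put $\ord_v=\kappa\nu$.

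The argument for $H'_\omega$ is the same, given a proper $\Phi$ with $f_{\tilde\Phi}(\omega)\in R^\times$. Choose a box $\Lambda$ with $\Lambda^\perp\cap k\omega=\FF_q\omega$, and $v,v'\notin\Lambda$ with $\langle\omega,v\rangle=0$ and $\langle\omega,v'\rangle=1$. Then $\Phi=\one_{v+\Lambda}-\one_{v'+\Lambda}$ has $f_{\tilde\Phi}(\omega)=q\mu(\Lambda)$. \qed

\subsection{A sieve}

\begin{Lemma}\label{lem:sieve}
For each $N$, every $G_N$-orbit in $V_\pr$ of sufficiently large height meets $k^n$.
\end{Lemma}
\proof We may enlarge $N$ so that it contains all places of degree less than a given $e_0$. Let the orbit have height $q^d$. Its points in $k^n$ are the $n$-tuples of sections of a line bundle of degree $d$ that have a prescribed nonzero restriction to $N$ and no common zero outside $N$.

Let $g_X$ be the genus of $X$, and put $r=d-\deg N+1-g_X$. For large $d$ there are $q^{nr}$ tuples with the prescribed restriction. At most $\max(1,q^{n(r+g_X-e)})$ of them vanish at a given place of degree $e$ outside $N$, and none does if $e>d$. There are $O(q^e)$ places of degree $e$. So the number of tuples with a common zero is
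$$O\Bigl(q^{nr}\sum_{e\geq e_0}q^{(1-n)e}\Bigr)+O(q^d),$$
with constants depending only on $X$ and $n$. Since $n\geq2$, this is less than $q^{nr}$ when first $e_0$ and then $d$ is large. \qed

\subsection{Proof of Theorem~\ref{thm:main}}
Part (i) is contained in Lemma~\ref{lem:norm}.

Let $u$ be a modular unit with divisor $(f,f')$. It is defined over a finite extension of the perfect closure of $F_1$. The horospherical divisors are geometrically irreducible over $F_1$, so the norm of $u$ to $\FFF$ is a modular unit whose divisor is a positive multiple of $(f,f')$. To prove that $(f,f')$ is balanced, we may therefore assume $u\in\FFF$.

Then $u$ is invariant under some $G_N$. So are $f$ and $f'$, because the normalization in (i) is $\GL_n(\OO)$-equivariant. By Lemmas~\ref{lem:lead} and \ref{lem:norm} with $g=1$, the function $f$ vanishes on all but finitely many lines of $k^n$. By Lemma~\ref{lem:sieve} it vanishes in large height. The same holds for $f'$, so both are admissible. The equality $\sum a_y=\sum b_w$ is precisely (\ref{eq:balanced}). This proves the first half of (ii). The second half follows from Theorem~\ref{thm:converse} and (i).

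By (ii) there is a proper $\Phi$ such that $u^{q-1}/u_\Phi$ has no zeros or poles. This function is constant by Theorem~\ref{thm:irred}, which proves (iii).

By Theorem~\ref{thm:irred} and Lemma~\ref{lem:asym}(i), $u_\Phi$ is constant if and only if $f_\Phi=0$. We have $f_\Phi=\theta\bigl(\sum_{c\in\Delta}[c]\Phi\bigr)$. By Lemma~\ref{lem:free}, $f_\Phi=0$ implies that $\sum_c[c]\Phi$ vanishes in the $\Gamma$-coinvariants of $\SSS$, and hence that $(q-1)\Phi$ vanishes in the $k^\times$-coinvariants. The converse is clear. This proves (iv). \qed

\subsection{The exponent $q-1$}
Let $\mathcal B$ be the group of balanced $R$-valued pairs, and $\mathcal C\subset\mathcal B$ the group of divisors of Catalan units. The next computation is an analogue of the sign cohomology of Kubert's universal distribution; compare \cite{KL}. It is valid for every $k$.

\begin{Proposition}\label{prop:tate}
The group $\mathcal B/\mathcal C$ is isomorphic to a subgroup of finite index in $\bigoplus_{i\text{ even}}\bigwedge^i\Gamma\otimes\ZZ/(q-1)$. The group $\SL_n(\Ad)$ acts trivially on it.
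\end{Proposition}
\proof Let $\SSS_\Gamma$ be the module of $\Gamma$-coinvariants of $\SSS$. Let $\SSS_\Gamma^0$ be the kernel of the surjection $\SSS_\Gamma\to R^2$ given by $\Phi\mapsto(\Phi(0),\int\Phi)$. By Lemma~\ref{lem:free}, $\theta$ is injective on $\SSS_\Gamma$.

The map $\Phi\mapsto(\theta\Phi,\theta\hat\Phi)$ identifies the $\Delta$-invariants of $\SSS_\Gamma^0$ with $\mathcal B$. It is onto by Theorem~\ref{thm:converse}. Its values are $R$-valued pairs, because $\theta\hat\Phi=f_{\tilde\Phi}/(q-1)$ is both rational and integral over $R$. Under this identification $\mathcal C$ is the group of norms. So $\mathcal B/\mathcal C$ is the Tate cohomology group $\hat H^0(\Delta,\SSS_\Gamma^0)$. Since $\hat H^{-1}(\Delta,R^2)=0$ and $\hat H^0(\Delta,R^2)$ is finite, it embeds with finite index in $\hat H^0(\Delta,\SSS_\Gamma)$.

Let $\Gamma_r\subset\Gamma$ be spanned by the first $r$ elements of a basis. By Lemma~\ref{lem:free}, $\SSS$ is flat over $R[\Gamma_r]$. So the Koszul complex $\SSS\otimes\bigwedge^\bullet\Gamma_r$ resolves $\SSS_{\Gamma_r}$. Evaluation at $0$ maps this complex onto $R\otimes\bigwedge^\bullet\Gamma_r$, which has zero differential. The kernel consists of induced $\Delta$-modules, because $\Delta$ acts freely on $V\setminus0$. Taking Tate hypercohomology and letting $r\to\infty$, we get
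$$\hat H^0(\Delta,\SSS_\Gamma)\cong\bigoplus_{i\geq0}\textstyle\bigwedge^i\Gamma\otimes\hat H^i(\Delta,R).$$
Here $\hat H^i(\Delta,R)$ is $\ZZ/(q-1)$ for even $i$ and $0$ for odd $i$. The action of $\SL_n(\Ad)$ is trivial because evaluation at $0$ is invariant. \qed

\subsection{Proof of Theorem~\ref{thm:line}}
Let $k=\FF_q(t)$ and $m=q-1$. Given $D\in\mathcal B$, choose a Catalan unit $u$ with divisor $mD$. Its Kummer class is unramified, so it lies in $H^1(\bar Y,\mu_m)\subset\bar\FFF^\times/\bar\FFF^{\times m}$. For $g\in\SL_n(\Ad)$ we have $gD-D\in\mathcal C$, by Proposition~\ref{prop:tate}. Hence $gu/u$ is a constant times an $m$-th power, and the class of $u$ is $g$-invariant.

Take $N$ to be the place $\infty$, so that $Y^{(1)}_N=\Spec F_0$. Then $\bar Y$ is Galois over $\bar Y_N=Y_N\otimes_{F_0}\bar F$, with group $G=G_N\cap\SL_n(\OO)$. This group is an extension of $\prod_{\wp\neq\infty}\SL_n(\FF_\wp)$ by a pro-$p$ group, where $\FF_\wp$ is the residue field. The abelianization and the Schur multiplier of each $\SL_n(\FF_\wp)$ are $p$-groups \cite{St}. Therefore $H^2(G,\mu_m)=0$. By the Hochschild--Serre sequence, the class of $u$ comes from $H^1(\bar Y_N,\mu_m)$.

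Let $U\subset\bar Y_N$ be the open locus where $E$ is a trivial bundle. There the level structure at $\infty$ trivializes $E$, and the shtuka is given by a matrix $1+B/(t-\alpha(t))$, where $B$ has rank one and a fixed nonzero trace. So $U$ is a bundle of affine spaces over $\PP^{n-1}$, and $H^1(U,\mu_m)=0$. Since $\bar Y_N$ is smooth and irreducible, $H^1(\bar Y_N,\mu_m)=0$.

Thus $u$ has an $m$-th root in $\bar\FFF$, and this root is a modular unit with divisor $D$. Together with Theorem~\ref{thm:main}(ii), this shows that $\mathcal B$ is the group of divisors of modular units. The quotient in the statement is therefore $\mathcal B/\mathcal C$. Since $\Gamma$ has infinite rank, Proposition~\ref{prop:tate} shows that for $q>2$ this group is infinite, of exponent exactly $q-1$. \qed

\end{document}
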